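\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{outtheorem}{Theorem}
\renewcommand{\theouttheorem}{\Alph{outtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\def\gg{\mathfrak{g}}
\def\hh{\mathfrak{h}}
\def\aa{\mathfrak{a}}
\def\mm{\mathfrak{m}}
\def\uu{\mathfrak{u}}
\def\zz{\mathfrak{z}}
\def\fs{\mathfrak{s}}
\def\gl{\mathfrak{gl}}
\newcommand{\Bk}{\mathrm{B}}
\newcommand{\Hm}{\mathrm{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\SO}{SO}

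\numberwithin{equation}{section}

\title{\bf A short proof of finite extinction for a family of homogeneous Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Araujo's theorem confirming the dynamical Alekseevskii conjecture for a family of metrics on homogeneous spaces $(U\ltimes V)/H$, where $U$ has compact Lie algebra and $V$ is abelian. The proof exhibits an explicit positive function of the metric which decreases at least linearly along the Ricci flow. It also bounds the extinction time, and it needs no hypothesis on the representation of $U$ on $V$ or on the weight spaces.
\end{abstract}

\maketitle

\section{Introduction}

A family of Riemannian metrics $g(t)$ on a manifold $M$ solves Hamilton's Ricci flow \cite{ham} if
\begin{equation}\label{eq:RF}
\frac{\partial g(t)}{\partial t}=-2\ric(g(t)),\qquad g(0)=g_0.
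\end{equation}
When $g_0$ is homogeneous, \eqref{eq:RF} is an ordinary differential equation for invariant metrics. Let $[0,T)$ be the maximal interval on which its solution exists. One speaks of \textit{finite extinction time} if $T<\infty$, and of an \textit{immortal} solution if $T=\infty$.

It follows from work of B\'erard-Bergery \cite{ber} and Lafuente \cite{laf} that every homogeneous Ricci flow is immortal when the universal cover of $M$ is diffeomorphic to $\mathbb{R}^n$. The converse, raised by B\"ohm and Lafuente \cite{bl18}, is known as the \textit{dynamical Alekseevskii conjecture}. B\"ohm \cite{boe} proved it for compact homogeneous spaces. Araujo proved it for transitive groups with a compact semisimple normal subgroup \cite{ara1} and for awesome metrics on semisimple homogeneous spaces \cite{ara2}. Billon \cite{bil} treated dimension five, including all invariant metrics on $(\SO(3)\ltimes\mathbb{R}^3)/\SO(2)$.

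Semidirect products with a compact Levi factor are a delicate case. By examples of Will \cite{will} and of E.~Lauret and Will \cite{lw}, they can carry Ricci negative metrics, and the flow then starts by expanding every direction. The purpose of this article is to give a simpler proof of the following result on such spaces.

\begin{outtheorem}[Araujo {\cite[Theorem A]{ara3}}]\label{thm:A}
Let $\uu$ be a compact Lie algebra and $\theta\colon\uu\to\gl(V)$ a representation by semisimple operators. Let $G=U\ltimes V$ have Lie algebra $\uu\ltimes_\theta V$, with $V$ abelian, and let $M=G/H$ with $H\subset U$ compact. Consider the $G$-invariant metrics on $M$ with the following two properties:
\begin{enumerate}
\item $U/H\perp V$;
\item $V$ is an orthogonal direct sum of $\uu$-submodules $V^\alpha$, indexed by weights $\alpha\in\uu^*$, where $\theta(Y)-\alpha(Y)\Id$ is semisimple with purely imaginary eigenvalues on $V^\alpha$ for every $Y\in\uu$.
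\end{enumerate}
The Ricci flow preserves this family. Unless the universal cover of $M$ is diffeomorphic to $\mathbb{R}^n$, every solution starting in the family has finite extinction time.
\end{outtheorem}

Our argument uses neither condition (2) nor the semisimplicity of $\theta$ to obtain extinction, and it gives the following stronger statement.

\begin{outtheorem}\label{thm:B}
Let $G=U\ltimes V$ have Lie algebra $\uu\ltimes_\theta V$, with $V$ abelian and $\uu,\theta$ arbitrary, and let $H\subset U$ be compact. Suppose that $\uu$ has a compact semisimple ideal $\fs\not\subset\hh$, and let $\{X_i\}$ be a basis of $\fs$ which is orthonormal for the negative of its Killing form. For a $G$-invariant metric $g$ on $G/H$ put
\begin{equation}\label{eq:fE}
f=\sum_i\Vert X_i\Vert^2,\qquad E=\sum_i\Vert S(X_i)\Vert^2,
\end{equation}
where $\Vert X_i\Vert$ is the length at $eH$ of the Killing field $X_i$, and $S(X_i)$ is the $g$-symmetric part of $\theta(X_i)$. If $U/H\perp V$ for $g_0$, then the Ricci flow starting at $g_0$ has extinction time
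\[
T\le 2f(0)\,e^{4E(0)}.
\]
\end{outtheorem}

The proof consists of the two inequalities
\begin{equation}\label{eq:system}
f'\le-\frac12+2E,\qquad E'\le-\frac{E}{2f},
\end{equation}
which add up to $(fe^{4E})'\le-\frac12$. Both come from one application of the Cauchy--Schwarz inequality (Lemma \ref{lem:CS}), expressing that $\fs=[\fs,\fs]$.

As in \cite{ara3}, we play the positive curvature of $U/H$ against an error term coming from $V$. There, one first passes to the unimodular Ricci flow of \cite{bl18}. One then follows partial sums of the eigenvalues of $g|_V$ to show that the error is integrable, deduces that the metric stays bounded in the compact directions, and concludes with B\"ohm's estimate for the largest eigenvalue. The new point here is that the error term, once traced over $\fs$, is itself monotone: it is the function $E$. Since $f$ and $E$ are smooth, no eigenvalues are needed. Since they are traces over an ideal of $\uu$, the mean curvature vector drops out, and we can work with the Ricci flow itself. The only curvature results we quote are the formula for the Ricci tensor of a homogeneous space and Bochner's formula. In particular we do not use the extinction theorems of \cite{boe,ara1}, which correspond to the case $V=0$.

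Several ingredients have precedents. Bochner's formula was applied to compact normal subgroups by Jablonski and Petersen \cite{jp}, and algebraic versions of it drive \cite{boe,ara1}. The identity in Proposition \ref{prop:fibre} is a moment map computation of a kind familiar from \cite{heb,jp}. The flows considered here are instances of the Ricci flow on flat vector bundles studied by Lott \cite{lott}, which is closely related to the Ricci flow coupled with the harmonic map heat flow \cite{mul,wil}. In that setting it is customary to absorb gradient terms with a convex function on the target, and $E$ plays this role for us.

The article is organized as follows. Section \ref{sec:prelim} recalls the two curvature formulas. In Section \ref{sec:standard} we prove the invariance statement and write down the Ricci tensor. Section \ref{sec:bounds} contains the two algebraic bounds, and in Section \ref{sec:main} we deduce Theorems \ref{thm:B} and \ref{thm:A}.

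\section{Preliminaries on homogeneous Ricci flows}\label{sec:prelim}

Manifolds are connected, so after passing to the identity component we may assume that the transitive group $G$ is connected. Let $M=G/H$, with base point $o=eH$ and an $\Ad(H)$-invariant splitting $\gg=\hh\oplus\mm$. We identify $X\in\gg$ with the vector field it generates on $M$. Evaluation at $o$ identifies $\mm$ with $T_oM$, and $G$-invariant metrics with $\Ad(H)$-invariant inner products on $\mm$. We regard $g$ and $\ric_g$ as symmetric bilinear forms on all of $\gg$, with $\hh$ in their kernel.

Let $\{e_a\}$ be an orthonormal basis of $\mm$, let $\Bk$ be the Killing form of $\gg$, and define the mean curvature vector $\Hm_g\in\mm$ by $g(\Hm_g,X)=\tr\ad X$ for $X\in\mm$. By \cite[Corollary 7.38]{be}, for $X\in\mm$,
\begin{equation}\label{eq:ric}
\ric_g(X,X)=-\frac12\Bk(X,X)-\frac12\sum_a\Vert[X,e_a]\Vert^2+\frac14\sum_{a,b}g([e_a,e_b],X)^2-g([\Hm_g,X],X).
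\end{equation}
The homogeneous Ricci flow is the unique solution of $g'=-2\ric_g$ among $\Ad(H)$-invariant inner products on $\mm$.

We also use Bochner's formula \cite{boc}: a Killing field $X$ on a Riemannian manifold satisfies
\begin{equation}\label{eq:bochner}
\ric(X,X)=\Vert\nabla X\Vert^2-\tfrac12\Delta\Vert X\Vert^2 .
\end{equation}

\section{The Ricci flow along standard metrics}\label{sec:standard}

From now on $G=U\ltimes V$ has Lie algebra $\gg=\uu\ltimes_\theta V$, with $V$ abelian, and $H\subset U$ is compact. We choose an $\Ad(H)$-invariant splitting $\uu=\hh\oplus\mm_\uu$ and take $\mm=\mm_\uu\oplus V$.

\begin{definition}
A $G$-invariant metric $g$ on $G/H$ is \textit{standard} if $U/H\perp V$, that is, if $g(\mm_\uu,V)=0$.
\end{definition}

The invariance statement follows from the usual symmetry argument.

\begin{proposition}\label{prop:invariant}
Let $V=V^1\oplus\dots\oplus V^p$ be a decomposition into $\uu$-submodules. If $\mm_\uu,V^1,\dots,V^p$ are mutually orthogonal for $g_0$, then they are so for $g(t)$, for all $t\in[0,T)$. In particular, standard metrics remain standard.
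\end{proposition}

\begin{proof}
Let $\sigma_j$ be $-\Id$ on $V^j$, and the identity on $\uu$ and on the other summands of $V$. Since $V$ is abelian, $\sigma_j$ is an automorphism of $\gg$. It preserves $\hh$ and $\mm$, and it commutes with $\Ad(H)$ because $U$ is connected. By \eqref{eq:ric}, $\sigma_j^*g(t)$ is again a solution of the flow. The orthogonality condition says precisely that $\sigma_j^*g=g$ for all $j$, so it is preserved by uniqueness.
\end{proof}

\begin{notation}
For a standard metric $g$, let $\{U_k\}$ be an orthonormal basis of $\mm_\uu$, and let $\ric_{U/H}$ be the Ricci tensor of the induced metric on $U/H$. We write $L^*$ for the $g$-adjoint of $L\in\gl(V)$ and give $\gl(V)$ the inner product $\langle L,N\rangle=\tr(LN^*)$. For $Y\in\uu$ put $S(Y)=\frac12(\theta(Y)+\theta(Y)^*)$. Then $S$ vanishes on $\hh$, and
\begin{equation}\label{eq:normS}
\Vert S(Y)\Vert^2=\tfrac12\tr\theta(Y)^2+\tfrac12\tr\big(\theta(Y)\theta(Y)^*\big).
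\end{equation}
Finally, define $Z\in\mm_\uu$ by $g(Z,Y)=\tr\theta(Y)$ for $Y\in\mm_\uu$. This vector is fixed by $\Ad(H)$, so $[Z,\hh]=0$.
\end{notation}

The next formulas are well known; compare \cite[Section 4]{ara3}.

\begin{proposition}\label{prop:ricci}
Let $g$ be standard. Then $\Hm_g\in\mm_\uu$, and for $Y\in\uu$ and $A\in V$,
\begin{align}
\ric_g(Y,Y)&=\ric_{U/H}(Y,Y)-\Vert S(Y)\Vert^2-g([Z,Y],Y),\label{eq:ricU}\\
\ric_g(A,A)&=g(RA,A),\qquad\text{where}\quad R=\frac12\sum_k[\theta(U_k),\theta(U_k)^*]-S(\Hm_g).\label{eq:ricV}
\end{align}
\end{proposition}

\begin{proof}
We have $\tr\ad A=0$ and $\tr\ad Y=\tr\ad_\uu Y+\tr\theta(Y)$. Hence $\Hm_g$ is the sum of $Z$ and the mean curvature vector of $U/H$. Apply \eqref{eq:ric} to the basis formed by $\{U_k\}$ and an orthonormal basis of $V$.

Each term of \eqref{eq:ricU} depends only on $Y$ modulo $\hh$, so we may take $Y\in\mm_\uu$. The four terms of \eqref{eq:ric} then exceed the corresponding terms for $U/H$ by
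\[
-\tfrac12\tr\theta(Y)^2,\qquad-\tfrac12\tr\big(\theta(Y)\theta(Y)^*\big),\qquad 0,\qquad-g([Z,Y],Y).
\]
With \eqref{eq:normS}, this gives \eqref{eq:ricU}. For $A\in V$ the four terms are
\[
0,\qquad-\frac12\sum_k\Vert\theta(U_k)A\Vert^2,\qquad\frac12\sum_k\Vert\theta(U_k)^*A\Vert^2,\qquad-g(\theta(\Hm_g)A,A),
\]
which gives \eqref{eq:ricV}.
\end{proof}

\section{Algebraic bounds for the Ricci curvature}\label{sec:bounds}

In this section $g$ is a standard metric, and $\fs$, $\{X_i\}$, $f$, $E$ are as in Theorem \ref{thm:B}. Note that $f>0$, since $\fs\not\subset\hh$. We abbreviate $\theta_i=\theta(X_i)$. For $Y\in\uu$, the map $\ad Y$ restricts to a derivation of $\fs$, so its matrix in the basis $\{X_i\}$ is skew-symmetric. Therefore
\begin{equation}\label{eq:skew}
\sum_i\beta([Y,X_i],X_i)=0\qquad\text{for every symmetric bilinear form $\beta$ on $\fs$.}
\end{equation}

\begin{lemma}\label{lem:CS}
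Let $\xi$ and $D_j$, $1\le j\le\dim\fs$, be linear maps from $\uu$ to a Euclidean space which vanish on $\hh$. If $\Vert\xi([X_i,X_j])\Vert\le\Vert D_j(X_i)\Vert+\Vert D_i(X_j)\Vert$ for all $i,j$, then
\[
\sum_i\Vert\xi(X_i)\Vert^2\le4f\sum_{j,k}\Vert D_j(U_k)\Vert^2 .
\]
\end{lemma}

\begin{proof}
Write $[X_i,X_j]=\sum_lc_{ijl}X_l$. The constants $c_{ijl}$ are totally skew-symmetric, and $\sum_{i,j}c_{ijl}c_{ijm}=-\tr_\fs(\ad X_l\ad X_m)=\delta_{lm}$. Hence
\[
\sum_l\Vert\xi(X_l)\Vert^2=\sum_{i,j}\Vert\xi([X_i,X_j])\Vert^2\le4\sum_{i,j}\Vert D_j(X_i)\Vert^2 .
\]
Since $D_j(X_i)=\sum_kg(X_i,U_k)D_j(U_k)$, the Cauchy--Schwarz inequality gives $\Vert D_j(X_i)\Vert^2\le\Vert X_i\Vert^2\sum_k\Vert D_j(U_k)\Vert^2$. Summing over $i$ and $j$ finishes the proof.
\end{proof}

We apply the lemma first to $U/H$.

\begin{proposition}\label{prop:base}
We have $\sum_i\ric_g(X_i,X_i)\ge\frac14-E$.
\end{proposition}

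\begin{proof}
Regard the $X_i$ as Killing fields on $U/H$, with Levi-Civita connection $\nabla$. For $u\in U$, the vectors $\Ad(u^{-1})X_i$ form another orthonormal basis of $\fs$. Thus the function $\sum_i\Vert X_i\Vert^2$ is constant on $U/H$, and \eqref{eq:bochner} yields
\[
\sum_j\ric_{U/H}(X_j,X_j)=\sum_j\Vert\nabla X_j\Vert^2 .
\]
The Killing field of $[X_i,X_j]$ is, up to sign, $\nabla_{X_i}X_j-\nabla_{X_j}X_i$. So Lemma \ref{lem:CS} applies to $\xi(Y)=Y(o)$ and $D_j(Y)=\nabla_{Y(o)}X_j$, and it gives $f\le4f\sum_j\Vert\nabla X_j\Vert^2$. Hence $\sum_j\ric_{U/H}(X_j,X_j)\ge\frac14$. Now sum \eqref{eq:ricU} over $Y=X_i$. The terms containing $Z$ add up to zero by \eqref{eq:skew}.
\end{proof}

The second application concerns $V$. Consider the linear functional
\[
\mu(L)=\sum_i\langle[L,\theta_i],\theta_i\rangle,\qquad L\in\gl(V).
\]

\begin{proposition}\label{prop:fibre}
The operator $R$ in \eqref{eq:ricV} satisfies
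\[
\mu(R)=2\sum_{j,k}\Vert[S(U_k),\theta_j]\Vert^2\ge\frac{E}{2f}.
\]
\end{proposition}

\begin{proof}
Fix $Y\in\uu$ and put $L=\theta(Y)$ and $S=S(Y)$. The adjoint of the operator $[L,\cdot\,]$ on $\gl(V)$ is $[L^*,\cdot\,]$, and $[S,\cdot\,]$ is self-adjoint. Thus the bilinear forms $\langle\theta(X),\theta(X')\rangle$ and $\langle\theta(X),[S,\theta(X')]\rangle$ on $\fs$ are symmetric. Since $[L,\theta_i]=\theta([Y,X_i])$, applying \eqref{eq:skew} to them gives
\[
\mu(L)=0\qquad\text{and}\qquad\sum_i\langle[L,\theta_i],[S,\theta_i]\rangle=0 .
\]
As $\mu(L^*)=\mu(L)$, the first equation shows that $\mu(S)=0$. The Jacobi identity, the relation $L^*=2S-L$ and the second equation show that
\[
\mu([L,L^*])=\sum_i\Big(\Vert[L^*,\theta_i]\Vert^2-\Vert[L,\theta_i]\Vert^2\Big)=4\sum_i\Vert[S,\theta_i]\Vert^2 .
\]
Using these two facts for $Y=\Hm_g$ and $Y=U_k$ respectively, we obtain the formula for $\mu(R)$.

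For the inequality, write $\theta_i=S(X_i)+J_i$ with $J_i$ skew-symmetric. The symmetric part of $\theta([X_i,X_j])=[\theta_i,\theta_j]$ is
\[
S([X_i,X_j])=[S(X_i),J_j]-[S(X_j),J_i].
\]
Here $[S(X_i),J_j]$ is the symmetric part of $[S(X_i),\theta_j]$, so its norm is at most $\Vert[S(X_i),\theta_j]\Vert$. Therefore Lemma \ref{lem:CS} applies to $\xi(Y)=S(Y)$ and $D_j(Y)=[S(Y),\theta_j]$, and it gives $E\le2f\mu(R)$.
\end{proof}

\section{The dynamical Alekseevskii conjecture on standard metrics}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:invariant}, the metric $g(t)$ is standard for all $t\in[0,T)$. The basis $\{X_i\}$ does not depend on $t$, so Proposition \ref{prop:base} gives
\[
f'=-2\sum_i\ric_g(X_i,X_i)\le-\frac12+2E .
\]
On $V$ the flow reads $g'=-2g(R\,\cdot,\cdot)$. Differentiating $g(\theta_i^*A,A')=g(A,\theta_iA')$ for fixed $A,A'\in V$, we find $(\theta_i^*)'=2[R,\theta_i^*]$. Hence, by \eqref{eq:normS} and Proposition \ref{prop:fibre},
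\[
E'=\sum_i\tr\big(\theta_i[R,\theta_i^*]\big)=\sum_i\tr\big([\theta_i,R]\,\theta_i^*\big)=-\mu(R)\le-\frac{E}{2f}.
\]
This proves \eqref{eq:system}. Since $E\ge0$, it follows that
\[
\big(fe^{4E}\big)'=e^{4E}\big(f'+4fE'\big)\le-\tfrac12e^{4E}\le-\tfrac12 .
\]
The function $fe^{4E}$ is positive on $[0,T)$, so $T\le2f(0)e^{4E(0)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The invariance of the family is Proposition \ref{prop:invariant}, applied to the submodules $V^\alpha$. Since $\uu$ is compact, $\uu=\fs\oplus\zz$, where $\fs=[\uu,\uu]$ is a compact semisimple ideal and $\zz$ is the center. If $\fs\not\subset\hh$, the extinction time is finite by Theorem \ref{thm:B}.

If $\fs\subset\hh$, choose a subspace $\aa\subset\zz$ with $\uu=\hh\oplus\aa$. Then $\aa\ltimes V$ is a solvable subalgebra of $\gg$ complementary to $\hh$. The simply connected Lie group $Q$ with this Lie algebra is diffeomorphic to $\mathbb{R}^n$, and its orbit map $Q\to M$ is an equivariant local diffeomorphism. The pullback of $g_0$ to $Q$ is left-invariant, hence complete, so the orbit map is a covering. Thus the universal cover of $M$ is diffeomorphic to $\mathbb{R}^n$.
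\end{proof}

\end{document}
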